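# A short proof that Hamiltonian stationary discs with Legendrian free boundary are minimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaia proved that a branched free boundary Hamiltonian stationary Lagrangian disc in $\mathbb C^2$, of class $C^1\cap W^{2,1}$, with continuous Lagrangian angle and Legendrian boundary, is a calibrated free boundary minimal disc. We give a short proof under the same hypotheses. The main observation is that two first integrals of the characteristic flow of the supporting hypersurface restrict to coordinates on the disc near any unbranched boundary point. The free boundary constraint therefore puts no restriction on test functions for the Lagrangian angle. The angle then reflects to a harmonic function on the sphere, so it is constant.

## 1. The theorem

Let $D\subset\mathbb C$ be the open unit disc, with coordinates $z=x+iy=re^{i\theta}$. Let $\langle\cdot,\cdot\rangle$ be the real inner product of $\mathbb C^2$. Let $\Omega\subset\mathbb C^2$ be an open set with smooth boundary and outer unit normal $N$. We consider maps
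$$u\in C^1(\overline D,\mathbb C^2)\cap W^{2,1}(D,\mathbb C^2),\qquad u(\partial D)\subset\partial\Omega,$$
with the following four properties.

**(H1) Branched conformal Lagrangian immersion.** The branch set $B=\{z\in\overline D: du(z)=0\}$ is finite, and
$$|u_x|=|u_y|,\qquad \langle u_x,u_y\rangle=\langle iu_x,u_y\rangle=0 .$$

**(H2) Continuous Lagrangian angle.** There is a continuous $\beta:\overline D\to\mathbb R$ with
$$\det\nolimits_{\mathbb C}(u_x,u_y)=e^{i\beta}|u_x|^2 .$$
Since $\overline D$ is simply connected, this is equivalent to continuity of the circle-valued angle $\bar g=e^{i\beta}$ used in [G].

**(H3) Free boundary Hamiltonian stationarity with the localization property.** For every smooth relatively open domain $U\subset\overline D$,
$$\int_U\big\langle \nabla u,\nabla\big((i\nabla f)\circ u\big)\big\rangle=0$$
whenever $f\in C^\infty(\mathbb C^2,\mathbb R)$ is *admissible for $U$*. This means that

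- (a) $f$ vanishes near $u(\overline U\setminus U)$, and
- (b) $\langle i\nabla f,N\rangle=0$ on a neighbourhood of $u(\overline U\cap\partial D)$ in $\partial\Omega$.

Since $\partial U\cap D\subset\overline U\setminus U$, every such $f$ is a test function in the sense of [G, Definition 2.1].

**(H4) Legendrian boundary.** $\langle u_\theta,iN(u)\rangle=0$ on $\partial D$.

**Theorem** (Gaia [G, Theorem 1.1]). *Assume (H1)–(H4). Then $\beta$ is constant, $\Delta u=0$ in $D$, and $u_r\in\mathbb R\,N(u)$ on $\partial D$. Thus $u$ is a branched $\Omega$-free boundary minimal immersion, calibrated by $\operatorname{Re}(e^{-i\beta}dz_1\wedge dz_2)$.*

**Corollary** (Gaia [G, Theorem 1.2]). *If moreover $\Omega$ is the unit ball, then $u(D)=P\cap\Omega$ for a Lagrangian plane $P$ through the origin.*

Gaia also assumes that $B\cap\partial D=\emptyset$. Our proof does not need this.

## 2. Previous work and what is new

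Schoen [S] treated smooth Lagrangian submanifolds with free boundary on a minimal Lagrangian submanifold or a complex hypersurface. The general strategy goes back to his work: obtain orthogonality and a boundary condition for the harmonic function $\beta$, and deduce that $\beta$ is constant. For discs in a ball that are already known to be minimal, flatness was proved by Nitsche [N] and Fraser–Schoen [FS], and for Lagrangian discs with Legendrian capillary boundary by Li–Wang–Weng [LWW].

Recently Gao, Wang and Zhu [GWZ, Theorem 1.2] found the natural boundary conditions for an arbitrary support in a Kähler surface. For Legendrian boundary these are orthogonality and $\partial_r\beta=0$. Their result concerns smooth unbranched immersions. It also assumes stationarity under fields that need be tangent to the support only along the boundary curve, which is a weaker restriction on the fields than (b). So it does not contain the Theorem.

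To my knowledge, the only earlier proof of the Theorem is Gaia's. All references here are to the arXiv version of August 2024, where the argument occupies Lemma 2.2, Remark 2.1, Theorem 3.1 and Corollary 3.1. It has four parts:

1. It proves that $\beta$ is harmonic in the interior.
2. It introduces local harmonic conjugates of $\beta$ and controls their boundary values by the $L^p$ boundedness of the Hilbert transform.
3. It defines $\partial_r\beta$ as a distribution on $\partial D$, using these conjugates and a partition of unity.
4. It derives a boundary identity for the conjugates and deduces orthogonality. It then shows that the conjugates are constant on boundary arcs, using an auxiliary quaternionic flow and a bi-Lipschitz change of variables.

The difficulty is that Hamiltonians must be smooth and satisfy (b), whereas $u$ is only $C^1$ up to the boundary.

**What is new** is a proof in which this difficulty is handled by the inverse function theorem. It has two ingredients.

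- Orthogonality is proved first, by concentrating a Hamiltonian near $\partial\Omega$. This uses only the integrability of $\nabla\beta$, and no equation for $\beta$.
- Orthogonality then shows that a defining function $\rho$ of $\partial\Omega$ and a first integral $h$ of $i\nabla\rho$ are local coordinates on the disc. Every Hamiltonian $F(h,\rho)$ satisfies (b). Hence a single argument gives both the interior equation and the boundary condition for $\beta$.

Harmonic conjugates, the Hilbert transform, the distributional normal derivative and the change of variables along the boundary curve are not needed.

Several standard elements are shared with [G]: the first variation formula, the use of Hamiltonians vanishing on $\partial\Omega$ to detect orthogonality, the interior case of Step 2 below, and the removal of branch points. The deduction of the Corollary also follows [G].

Besides calculus in $W^{1,1}$ and the maximum principle, the proof of the Theorem uses three textbook facts.

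- *Flow-box theorem.* Near a point where it does not vanish, a smooth vector field is a coordinate field of some smooth chart.
- *Weyl's lemma.* A continuous distributional solution of $\Delta v=0$ is harmonic.
- *Removable singularities.* A continuous function on a planar disc that is harmonic off one point is harmonic.

## 3. Proof of the Theorem

Call a smooth relatively open domain $U\subset\overline D$ a *patch* if $\overline U\cap B=\emptyset$. Every point of $\overline D\setminus B$ lies in arbitrarily small patches.

Fix $\rho\in C^\infty(\mathbb C^2)$ that equals the signed distance to $\partial\Omega$ near the compact set $u(\partial D)$. Thus $\rho=0$ and $\nabla\rho=N$ on a neighbourhood of $u(\partial D)$ in $\partial\Omega$.

### The first variation

Let $J(a,b)=(-\bar b,\bar a)$. This map is antilinear and $J^2=-1$. For $v\ne0$, the vector $Jv$ spans the Hermitian orthogonal complement of $v$, and $\det_{\mathbb C}(v,Jv)=|v|^2$. So (H1) and (H2) give $u_y=e^{i\beta}Ju_x$, and hence
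$$e^{-i\beta}u_x=-Ju_y,\qquad e^{-i\beta}u_y=Ju_x. \tag{1}$$
Therefore $\operatorname{div}(e^{-i\beta}\nabla u)=0$.

On $\overline D\setminus B$, (H2) expresses $\beta$ locally as a smooth function of $\nabla u\in C^0\cap W^{1,1}$. Thus $\beta\in W^{1,1}(U\cap D)$ for every patch $U$, and the product rule gives
$$\Delta u=i(\beta_xu_x+\beta_yu_y)\quad\text{a.e. in }U.$$
In particular $\langle\Delta u,i\nabla f(u)\rangle=\nabla\beta\cdot\nabla(f\circ u)$.

If $f$ is admissible for a patch $U$, then by (a) the field $i\nabla f(u)$ on $U$ extends by zero to a $C^1$ field on $\overline D$. Green's formula on $D$ turns (H3) into
$$\int_U\nabla\beta\cdot\nabla(f\circ u)=\int_{U\cap\partial D}\langle u_r,i\nabla f(u)\rangle\,d\theta . \tag{2}$$

### Step 1. On $\partial D$ we have $u_r\in\mathbb R\,N(u)$.

This is trivial at points of $B$, so let $z_0\in\partial D\setminus B$. Put $b=\langle u_r,iN(u)\rangle$ on $\partial D$, and suppose that $b(z_0)\neq0$.

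Take a patch $U\ni z_0$ so small that $u$ is injective on $\overline U$ and $b$ has constant sign on $U\cap\partial D$. Take a smooth $\chi\geq0$ on $\mathbb C^2$ that is positive at $u(z_0)$ and vanishes near $u(\overline U\setminus U)$. For $\varepsilon>0$ set
$$f_\varepsilon=\varepsilon\,\chi\arctan(\rho/\varepsilon).$$
On $\partial\Omega$ near $u(\partial D)$ we have $\nabla f_\varepsilon=\chi N$. So $f_\varepsilon$ is admissible, and (2) reads
$$\int_{U\cap\partial D}\chi(u)\,b\,d\theta=\int_U\frac{\varepsilon^2\,\chi(u)}{\varepsilon^2+\rho(u)^2}\,\nabla\beta\cdot\nabla(\rho\circ u)+O(\varepsilon).$$
The gradient of the $C^1$ function $\rho\circ u$ vanishes almost everywhere on $\{\rho\circ u=0\}$. Hence the integrand on the right tends to zero almost everywhere as $\varepsilon\to0$. It is bounded by $C|\nabla\beta|\in L^1(U)$, so the right side tends to zero. The left side is a fixed nonzero number. This contradiction shows that $b(z_0)=0$.

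By (H1), the vectors $u_r,\,iu_r,\,u_\theta,\,iu_\theta$ form an orthogonal real basis of $\mathbb C^2$ at $z_0$. The normal $N$ is orthogonal to $iu_r$ because $b(z_0)=0$, to $u_\theta$ because $u(\partial D)\subset\partial\Omega$, and to $iu_\theta$ by (H4). So $N$ is parallel to $u_r$.

### Step 2. Every test function is allowed.

We claim that each $z_0\in\overline D\setminus B$ is the centre of an open disc $V\subset\mathbb C$ such that
$$\int_{D\cap V}\nabla\beta\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(V). \tag{3}$$
No condition is imposed on $\varphi$ along $\partial D$.

*Coordinates.* We first choose a smooth map $\pi:\mathbb C^2\to\mathbb R^2$ such that $w=\pi\circ u$ has invertible differential at $z_0$.

If $z_0\in D$, take the orthogonal projection onto the tangent plane of $u$ at $z_0$.

If $z_0\in\partial D$, let $p=u(z_0)$ and $Z=i\nabla\rho$. Choose coordinates $t_0,\dots,t_3$ near $p$ in which $Z=\partial/\partial t_0$. By (H4), the nonzero vector $u_\theta(z_0)$ is not parallel to $Z(p)=iN(p)$. So one of $t_1,t_2,t_3$, call it $h$, satisfies $dh_p(u_\theta(z_0))\ne0$. Extend $h$ smoothly to $\mathbb C^2$ without changing it near $p$, and put
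$$\pi=(h,\rho).$$
Then $d\pi(Z)=0$ on an open neighbourhood $W$ of $p$. At $z_0$ we have
$$\partial_\theta(h\circ u)\neq0,\qquad\partial_\theta(\rho\circ u)=0,\qquad\partial_r(\rho\circ u)=\langle N,u_r\rangle\ne0,$$
the last by Step 1. So $dw(z_0)$ is invertible.

In either case, extend $u$ to a $C^1$ map on a neighbourhood of $\overline D$. By the inverse function theorem, $w$ is a $C^1$ diffeomorphism from an open disc $V_0\ni z_0$ onto an open subset of $\mathbb R^2$. We may assume that $V_0\subset D$ in the interior case and that $u(V_0)\subset W$ in the boundary case. Choose a patch $U\ni z_0$ with $\overline U\subset V_0$. Then choose an open disc $V\subset V_0$ centred at $z_0$ with $V\cap\overline D\subset U$.

*Testing.* For every $F\in C_c^\infty(w(V))$, the function $f=F\circ\pi$ is admissible for $U$. Indeed, (a) holds because $w$ is injective on $V_0$, so that $w(\overline U\setminus U)$ misses $\operatorname{supp}F$. Condition (b) is empty in the interior case. In the boundary case it holds because
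$$\langle i\nabla f,\nabla\rho\rangle=-df(Z)=0\quad\text{on }W.$$
By (b) and Step 1, the right side of (2) vanishes. Hence
$$\int_U\nabla\beta\cdot\nabla(F\circ w)=0 .$$
Since $\nabla\beta\in L^1(U)$, this identity is preserved under $C^1$ convergence of $F$. By mollification it holds for all $F\in C_c^1(w(V))$. Taking $F=\varphi\circ w^{-1}$ gives (3).

### Step 3. Reflection.

Let $\sigma(z)=1/\bar z$. Extend $\beta$ to a continuous function on the Riemann sphere by requiring $\beta\circ\sigma=\beta$.

Let $z_0\in\partial D\setminus B$, with $V$ as in Step 2. Near $z_0$ the extension is in $W^{1,1}$, because it is in $W^{1,1}$ on each side of the circle and the traces agree. If a smooth $\varphi$ is supported close enough to $z_0$, then $\varphi$ and $\varphi\circ\sigma$ both belong to $C_c^\infty(V)$. Conformal invariance of the Dirichlet pairing and (3) give
$$\int_{\mathbb C}\nabla\beta\cdot\nabla\varphi=\int_{D\cap V}\nabla\beta\cdot\nabla(\varphi+\varphi\circ\sigma)=0 .$$
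So $\beta$ is weakly harmonic near $z_0$. By (3), it is also weakly harmonic near each point of $D\setminus B$.

By Weyl's lemma and symmetry, $\beta$ is harmonic on the sphere outside the finite set $B\cup\sigma(B)$. These points are removable, since $\beta$ is continuous. By the maximum principle, $\beta$ is constant.

Now (1) gives $\Delta u=0$ in $D$, and Step 1 is the free boundary condition. By (H2), the special Lagrangian calibration $\operatorname{Re}(e^{-i\beta}dz_1\wedge dz_2)$ pulls back to the area form $|u_x|^2\,dx\wedge dy$. This proves the Theorem. $\qquad\blacksquare$

## 4. Proof of the Corollary

The real-linear map $K=e^{i\beta}J$ is constant and satisfies $K^2=-1$. Since $N(u)=u$, the Theorem gives $u_r=\mu u$ on $\partial D$ for a continuous real function $\mu$. By (1), $u_\theta=Ku_r=\mu Ku$ on $\partial D$. With $p=u(1)$, the solution of this linear equation is
$$u(e^{i\theta})=\cos m(\theta)\,p+\sin m(\theta)\,Kp,\qquad m(\theta)=\int_0^\theta\mu .$$
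The unit vectors $p$ and $Kp$ are Hermitian orthogonal, so their real span $P$ is a Lagrangian plane.

As $u$ is harmonic and nonconstant, the maximum principle gives $u(D)\subset P\cap\Omega$. Moreover
$$m(2\pi)=\int_{\partial D}\langle u_r,u\rangle\,d\theta=\int_D|\nabla u|^2>0 .$$
So $u|_{\partial D}$ has nonzero winding number in $P$ about every point of $P\cap\Omega$. Hence $u(D)=P\cap\Omega$. $\qquad\blacksquare$

## 5. A remark on the choice of flow

Step 2 also avoids a problem in the arXiv version of [G]. There the Hamiltonians are functions of the time coordinate $t$ of the flow of $g_0JN$, where $g_0$ is a unit complex number. Their admissibility is deduced from the assertion that their gradients are parallel to $g_0JN$ on an open set.

For the unit ball this assertion cannot hold. Since $dt(g_0JN)=1$, it would make $dt$ equal to $\alpha=\langle g_0J\zeta,d\zeta\rangle$ on an open piece of $S^3$, where $\zeta$ is the position vector. But $d\alpha$ is a symplectic form on $\mathbb R^4$, so it vanishes on no three-dimensional subspace. For first integrals of $i\nabla\rho$, condition (b) holds by construction.
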